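\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ib}{\underline{\partial}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tv}{d_{\mathrm{TV}}}

\begin{document}
\title[A short proof for shifts with nearly full entropy]{A short proof of Pavlov's theorem on shifts of finite type with nearly full entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pavlov proved that if the entropy of a nearest neighbor $\zz^d$ shift of finite type with alphabet $A$ is within a constant $\beta_d$ of $\log|A|$, then the shift has a unique measure of maximal entropy, this measure is isomorphic to a Bernoulli measure, the entropy is computable, and the shift is a universal model. We give a short proof of all four statements, based on a counting inequality, Jensen's inequality, and an exchange of letters between two independent samples. The proof works whenever the proportion of forbidden pairs of letters in each direction is at most $1/(256d^2)$. As a by-product, $\beta_d$ improves from order $d^{-17}$ to $1/(512d^2)$.
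\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The topological entropy of a $\zz^d$ subshift is the largest entropy of an invariant measure which it supports. A basic problem is to decide when only one measure attains this maximum. For irreducible shifts of finite type (SFTs) in one dimension, there is always only one. In higher dimensions, Burton and Steif \cite{BS0} found strongly irreducible SFTs with several measures of maximal entropy, so that a hypothesis of a different kind is needed.

The classical hypotheses say that the adjacency rules are weak. Markley and Paul \cite{MP} and Burton and Steif \cite{BS1} require that most letters be allowed next to every letter. H\"aggstr\"om \cite{H} requires that most letters be allowed at a site whatever its surroundings are. Pavlov \cite{P} introduced the more robust condition of $\epsilon$-fullness, which asks that most letters be allowed next to most letters, and leaves the remaining letters completely arbitrary. It holds whenever the entropy is close enough to $\log|A|$. For $\epsilon$ of order $d^{-8}$, he proved that an $\epsilon$-full nearest neighbor SFT has a unique measure of maximal entropy, that this measure is isomorphic to a Bernoulli measure, that the entropy is computable, and that the SFT is a universal model.

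The purpose of this paper is to give a much shorter proof of that theorem. The difficulty lies in the exceptional letters. One of them can force infinitely many others, so the influence of a boundary condition need not decay with distance. We avoid this by never conditioning on a boundary. A short induction shows that adding a site to a finite set multiplies the number of locally admissible configurations by at least $|A|/2$. By Jensen's inequality, every measure of maximal entropy then gives each configuration on $m$ sites probability at most $(2/|A|)^m$. Now sample two points independently from two such measures. The edges which obstruct an exchange of letters between the two points are too rare to form long paths. We can therefore exchange the points on a finite set containing any given window, and this shows that the measures are equal. The same exchange yields the Bernoulli property, and the same induction yields the entropy estimates for the other two properties.

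Section~\ref{defns} contains definitions and the two results from ergodic theory that we quote, one for universality and one for the Bernoulli property. Both are also used in \cite{P}. The theorem is stated and proved in Section~\ref{props}. Section~\ref{comparison} describes where the ingredients come from, and Section~\ref{critical} discusses the constants.

\section{Definitions and preliminaries}\label{defns}

We view $\zz^d$ as a graph in which $t$ is adjacent to $t\pm\vec{e_i}$, $1\le i\le d$, and write $\dist$ for the graph distance. The \textbf{inner boundary} $\ib S$ of $S\subseteq\zz^d$ consists of the sites of $S$ with a neighbor outside $S$. Intervals are intervals of integers, and a \textbf{cube} is a translate of some $[1,n]^d$. The alphabet $A$ is finite, and $q:=|A|$. We assume $q\ge2$, since a one-point shift has all the properties below for trivial reasons.

\begin{definition}
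Given sets $\mathcal F_1,\dots,\mathcal F_d\subseteq A^2$ of \textbf{forbidden pairs}, a configuration $w\in A^S$ is \textbf{locally admissible} if $(w(t),w(t+\vec{e_i}))\notin\mathcal F_i$ whenever $t,t+\vec{e_i}\in S$. The set of these configurations is denoted by $LA_S$, and $X=LA_{\zz^d}$ is the associated \textbf{nearest neighbor SFT}. We put $Z_n:=|LA_{[1,n]^d}|$.
\end{definition}

For a subshift $Y$, let $L_S(Y)$ be the set of restrictions to $S$ of points of $Y$. For a measure $\mu$, let $\mu|_S$ be its marginal on $A^S$, and for $w\in A^S$ let $\mu[w]$ be the measure of the cylinder set of $w$. We write $\tv(\mu,\nu)=\sup_E|\mu(E)-\nu(E)|$.

\begin{definition}
The \textbf{entropies} of a subshift $Y$ and of a shift-invariant probability measure $\mu$ are
\[
h(Y)=\lim_{n\to\infty}\frac{\log|L_{[1,n]^d}(Y)|}{n^d},\qquad
h(\mu)=\lim_{n\to\infty}\frac{H(\mu|_{[1,n]^d})}{n^d},
\]
where $H$ is Shannon entropy. If $\mu$ is supported in $Y$ and $h(\mu)=h(Y)$, then $\mu$ is a \textbf{measure of maximal entropy} on $Y$.
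\end{definition}

By subadditivity, both limits are infima. Every nonempty subshift has a measure of maximal entropy \cite{Mi}.

\begin{definition}
A real number $\alpha$ is \textbf{computable in time} $f(n)$ if some Turing machine, given $n$, produces a rational number within $1/n$ of $\alpha$ in at most $f(n)$ steps.
\end{definition}

\begin{definition}
A subshift $Y$ is a \textbf{universal model} if every aperiodic ergodic measure-preserving $\zz^d$-action with entropy less than $h(Y)$ is isomorphic to the shift with some invariant measure on $Y$.
\end{definition}

(In \cite{P}, aperiodicity and the entropy bound are stated in the proof rather than in the definition.) A subshift $Y$ has the \textbf{uniform filling property} if there is $g$ such that, for all $x,y\in Y$ and every box $\prod_i[a_i,b_i]$, some point of $Y$ agrees with $x$ on the box and with $y$ outside $\prod_i[a_i-g,b_i+g]$. A point is \textbf{periodic} if its orbit is finite.

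\begin{theorem}[Robinson and \c{S}ahin \cite{RS}]\label{RSthm}
A $\zz^d$ SFT with the uniform filling property and dense periodic points is a universal model.
\end{theorem}

A more general theorem, which needs no periodic points, is proved in \cite{CM}.

\begin{theorem}[\cite{BS2}, \cite{K}]\label{QWBthm}
Let $\mu$ be an ergodic shift-invariant measure on $A^{\zz^d}$. Suppose that $\mu$ is \textbf{quite weak Bernoulli}, that is, for every $\eta\in(0,1)$,
\[
\lim_{n\to\infty}\tv\big(\mu|_{S_n\cup T_n},\ \mu|_{S_n}\times\mu|_{T_n}\big)=0,
\]
where $S_n=[-(1-\eta)n,(1-\eta)n]^d$ and $T_n=\zz^d\setminus[-n,n]^d$. Then $\mu$ is isomorphic to a Bernoulli (i.i.d.) measure.
\end{theorem}

We end this section with Pavlov's hypothesis and the weaker one that we use.

\begin{definition}
A nearest neighbor SFT is \textbf{$\epsilon$-full} if more than $(1-\epsilon)q$ letters have more than $(1-\epsilon)q$ legal neighbors in each of the $2d$ directions. It is \textbf{$p$-sparse} if $|\mathcal F_i|\le pq^2$ for every $i$.
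\end{definition}

\begin{lemma}\label{sparse}
If $X$ is $\epsilon$-full, or if $h(X)\ge\log q-\epsilon$, then $X$ is $2\epsilon$-sparse.
\end{lemma}

\begin{proof}
In the first case, fewer than $\epsilon q$ letters are exceptional, and each other letter begins fewer than $\epsilon q$ pairs of $\mathcal F_i$. Thus $|\mathcal F_i|\le2\epsilon q^2$. In the second case, tiling cubes of even side by dominoes parallel to $\vec{e_i}$ gives
\[
\log q-\epsilon\le h(X)\le\tfrac12\log(q^2-|\mathcal F_i|)\le\log q-\frac{|\mathcal F_i|}{2q^2}.\qedhere
\]
\end{proof}

\section{Properties of sparse SFTs}\label{props}

\begin{theorem}\label{main}
Let $d\ge1$ and $p=\frac1{256d^2}$. Every $p$-sparse nearest neighbor $\zz^d$ SFT $X$ has the following properties:

{\rm(A)} there is exactly one measure of maximal entropy $\mu$ on $X$;

{\rm(B)} $h(X)$ is computable in time $e^{O(n^d)}$;

{\rm(C)} $X$ is a universal model;

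{\rm(D)} $\mu$ is isomorphic to a Bernoulli measure.
\end{theorem}

Lemma~\ref{sparse} gives the following consequence. It contains Theorems 3.1 and 3.2 of \cite{P}, whose constants are $\epsilon_d=(3^32^{11}d^8)^{-1}$ and $\beta_d=(3^62^{24}d^{17})^{-1}$.

\begin{corollary}\label{maincor}
Let $\epsilon\le\frac1{512d^2}$. If a nearest neighbor $\zz^d$ SFT $X$ is $\epsilon$-full, or if $h(X)\ge\log|A|-\epsilon$, then $X$ has properties {\rm(A)--(D)}.
\end{corollary}

Fix $X$ and $p$ as in Theorem~\ref{main}. Call a letter \textbf{good} if it has at most $q/(4d)$ illegal neighbors in each direction, and \textbf{bad} otherwise. At most $4dpq$ letters fail this test in a given direction, so at most $8d^2pq\le q/4$ letters are bad. Hence at least $3q/4$ letters are good.

The first lemma is the greedy filling argument used in \cite{P}.

\begin{lemma}\label{fill}
Let $U\subseteq\zz^d$, and let $u\in LA_U$ have only good letters on $\ib U$. Then $u$ extends to a point of $X$ with only good letters outside $U$. If $u$ is invariant under $m\zz^d$ for some $m\ge2$, the extension can be chosen invariant as well.
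\end{lemma}

\begin{proof}
Fill the empty sites one at a time. The filled neighbors of an empty site carry good letters, so together they exclude at most $q/2$ letters, and a good letter remains available. In the invariant case, fill a whole coset of $m\zz^d$ with one letter at each step. The sites of a coset are pairwise nonadjacent and have identical surroundings.
\end{proof}

The second lemma is a version of a counting inequality of Rosenfeld \cite{Ro}. For $W\subseteq\zz^d$ and finite $V\subset\zz^d$, let $N_W(V)$ be the number of configurations in $LA_V$ with only good letters on $V\cap W$. In particular, $N_W(\varnothing)=1$ and $N_\varnothing([1,n]^d)=Z_n$.

\begin{lemma}\label{count}
If $t\notin V$, then $N_W(V\cup\{t\})\ge\frac q2N_W(V)$. Consequently,
\[
N_W(V\setminus U)\le(2/q)^{|U|}N_W(V)\qquad\text{for all }U\subseteq V.
\]
\end{lemma}

\begin{proof}
We use induction on $|V|$. There are at least $\frac34qN_W(V)$ ways to take a configuration counted by $N_W(V)$ and add a good letter at $t$. If the result is not locally admissible, it has a forbidden pair on $\{s,t\}$ for some neighbor $s\in V$ of $t$. For a given $s$, the number of such results is at most $pq^2N_W(V\setminus\{s\})$, which is at most $2pqN_W(V)$ by induction. Therefore
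\[
N_W(V\cup\{t\})\ge\big(\tfrac34-4dp\big)qN_W(V)\ge\tfrac q2N_W(V).\qedhere
\]
\end{proof}

A \textbf{bad cluster} of a point is a connected component of the set of sites carrying bad letters. Let $X_n$ consist of the points of $X$ whose bad clusters all have at most $n^d$ sites. This is an SFT, obtained by also forbidding $n^d+1$ bad letters on a connected set.

\begin{lemma}\label{entropy}
For every $n\ge1$,
\[
\frac{\log Z_n}{(n+1)^d}\le h(X_n)\le h(X)\le\frac{\log Z_n}{n^d},
\]
and the two outer terms differ by at most $\frac{d\log q}{n+1}$.
\end{lemma}

\begin{proof}
Of the displayed inequalities, only the first needs proof. Let $W$ be the set of sites with some coordinate divisible by $n+1$, and let $V=[0,k(n+1)]^d$. Then $V\setminus W$ consists of $k^d$ pairwise nonadjacent cubes of side $n$, so Lemma~\ref{count} gives
\[
N_W(V)\ge N_W(V\setminus W)=Z_n^{k^d}.
\]
Since $\ib V\subseteq W$, Lemma~\ref{fill} extends each configuration counted by $N_W(V)$ to a point whose bad letters all lie in these cubes. That point is in $X_n$, so $|L_V(X_n)|\ge Z_n^{k^d}$. Take logarithms, divide by $|V|$ and let $k\to\infty$. Finally, $Z_n\le q^{n^d}$, so the outer terms differ by at most $\big(1-(\frac n{n+1})^d\big)\log q\le\frac{d\log q}{n+1}$.
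\end{proof}

The next lemma turns counting estimates into estimates for measures. It is the only place where maximality of entropy is used. We divide $[1,kn]^d$ into $k^d$ cubes of side $n$, called \textbf{blocks}. For a configuration $w$ on $[1,kn]^d$ and a block $b$, let $w_b$ be the restriction of $w$ to $b$, translated to $[1,n]^d$.

\begin{lemma}\label{transfer}
Let $Q=[1,n]^d$, $\phi:A^Q\to[-1,1]$ and $c\ge0$. Suppose that for every $k$ and every nonempty set $J$ of blocks of $V=[1,kn]^d$,
\begin{equation}\label{moments}
\sum_{w\in LA_V}\ \prod_{b\in J}\phi(w_b)\le c^{|J|}Z_{kn}.
\end{equation}
Then $\int\phi(x|_Q)\,d\mu(x)\le c$ for every measure of maximal entropy $\mu$ on $X$.
\end{lemma}

\begin{proof}
Fix $0<\theta<1$ and put $F(w)=\prod_b(1+\theta\phi(w_b))>0$, the product being over all blocks. Expanding and using \eqref{moments} gives $\sum_{w\in LA_V}F(w)\le(1+\theta c)^{k^d}Z_{kn}$. Since $\mu|_V$ is supported in $LA_V$, Jensen's inequality gives
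\[
\sum_{w:\,\mu[w]>0}\mu[w]\log\frac{F(w)}{\mu[w]}\le\log Z_{kn}+k^d\log(1+\theta c).
\]
By shift-invariance, the left side equals $H(\mu|_V)+k^d\int\log(1+\theta\phi)\,d\mu$. Moreover, $H(\mu|_V)\ge(kn)^dh(\mu)=(kn)^dh(X)$. Hence
\[
\int\log(1+\theta\phi)\,d\mu\le\log(1+\theta c)+n^d\left(\frac{\log Z_{kn}}{(kn)^d}-h(X)\right).
\]
The last term tends to $0$ as $k\to\infty$, by Lemma~\ref{entropy}. Now divide by $\theta$ and let $\theta\to0$.
\end{proof}

We apply this twice. The second application is a case of the Lanford--Ruelle theorem \cite{LR}.

\begin{corollary}\label{mme}
Let $\mu$ be a measure of maximal entropy on $X$.

{\rm(i)} If $S$ is finite and $u\in A^S$, then $\mu[u]\le(2/q)^{|S|}$.

{\rm(ii)} If $Q$ is a cube and $u,u'\in LA_Q$ agree on $\ib Q$, then $\mu[u]=\mu[u']$.
\end{corollary}

\begin{proof}
(i) We may assume $S\subseteq[1,n]^d$. Let $\phi$ be the indicator of seeing $u$ on $S$. The sum in \eqref{moments} counts the configurations in $LA_V$ with prescribed letters on a set $U$ of $|J||S|$ sites. It is therefore at most $N_\varnothing(V\setminus U)\le(2/q)^{|J||S|}Z_{kn}$, by Lemma~\ref{count}. So we may take $c=(2/q)^{|S|}$.

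(ii) We may assume $Q=[1,n]^d$. Let $\phi=\mathbf 1_{\{u\}}-\mathbf 1_{\{u'\}}$, and fix one block $b\in J$. Only configurations with $w_b\in\{u,u'\}$ contribute to the sum in \eqref{moments}. Interchanging $u$ and $u'$ in $b$ preserves local admissibility and reverses the sign of the summand, so the sum is $0$. Taking $c=0$ gives $\mu[u]\le\mu[u']$, and the reverse inequality follows by symmetry.
\end{proof}

Both (A) and (D) will follow from the next estimate.

\begin{proposition}\label{swap}
Let $\mu$ and $\nu$ be measures of maximal entropy on $X$, and let $k\ge1$. Let $S\subset\zz^d$ be finite, and let $T$ be any set of sites, possibly empty, all at distance at least $2k$ from $S$. Then
\[
\tv\big(\mu|_{S\cup T},\ \nu|_S\times\mu|_T\big)\le|S|\,2^{-k}.
\]
\end{proposition}

\begin{proof}
Every event can be approximated, for both measures at once, by events depending on finitely many sites. So we may assume that $T$ is finite. Choose a cube $Q\supseteq S\cup T$ with $\dist(S,\ib Q)\ge2k$, and give each pair $(u,v)\in LA_Q\times LA_Q$ probability $\pp(u,v)=\mu[u]\,\nu[v]$.

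Call an edge $\{s,t\}$ of $Q$ \textbf{locked} if some letter of $\{u(s),v(s)\}$ at $s$ and some letter of $\{u(t),v(t)\}$ at $t$ form a forbidden pair. Such a pair necessarily takes one letter from $u$ and one from $v$. Let $K\supseteq S$ be the set of sites which can be reached from $S$ along locked edges, and let $\Omega$ be the event that $K$ is disjoint from $T\cup\ib Q$.

\smallskip
\noindent\textbf{Step 1: $\Omega$ is likely.}
If $\Omega$ fails, there is a self-avoiding path $t_1,\dots,t_{2k}$ of locked edges with $t_1\in S$. There are at most $|S|(2d)^{2k}$ candidate paths; fix one. The $k$ edges $\{t_{2j-1},t_{2j}\}$ are disjoint. On each of them, at most $2pq^4$ choices of the four letters contain a forbidden pair with one letter from $u$ and one from $v$. This leaves at most $(2pq^4)^k$ possibilities for the restriction of $(u,v)$ to the path. By Corollary~\ref{mme}(i), each has probability at most $(2/q)^{4k}$. Thus
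\[
\pp(\Omega^c)\le|S|\,(2d)^{2k}(2pq^4)^k(2/q)^{4k}=|S|\,(128d^2p)^k=|S|\,2^{-k}.
\]

\smallskip
\noindent\textbf{Step 2: the exchange.}
For $(u,v)\in\Omega$, define $(u',v')$ by exchanging the letters of $u$ and $v$ at every site of $K$. No edge from $K$ to $Q\setminus K$ is locked, so $u'$ and $v'$ are locally admissible. The sets $\{u(s),v(s)\}$ have not changed, so neither have the locked edges or $K$. Hence $(u,v)\mapsto(u',v')$ is an involution of $\Omega$. Nothing has changed on $\ib Q$, so Corollary~\ref{mme}(ii) gives $\mu[u']=\mu[u]$ and $\nu[v']=\nu[v]$. The involution therefore preserves $\pp$.

On $\Omega$, the configuration $u'$ agrees with $v$ on $S$ and with $u$ on $T$. So for every $E\subseteq A^{S\cup T}=A^S\times A^T$,
\[
\pp\big(\Omega\cap\{(u|_S,u|_T)\in E\}\big)=\pp\big(\Omega\cap\{(v|_S,u|_T)\in E\}\big).
\]
The laws of $(u|_S,u|_T)$ and $(v|_S,u|_T)$ are $\mu|_{S\cup T}$ and $\nu|_S\times\mu|_T$. The measures they give to $E$ thus differ by at most $\pp(\Omega^c)$.
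\end{proof}

We can now prove Theorem~\ref{main}.

\begin{proof}[Proof of (A)]
Let $\mu$ and $\nu$ be measures of maximal entropy. Taking $T=\varnothing$ and $k\to\infty$ in Proposition~\ref{swap} gives $\mu|_S=\nu|_S$ for every finite $S$. Hence $\mu=\nu$.
\end{proof}

\begin{proof}[Proof of (B)]
Given $n$, put $m=2dqn$. By Lemma~\ref{entropy}, $m^{-d}\log Z_m$ is within $\frac1{2n}$ of $h(X)$. Find $Z_m$ by testing all $q^{m^d}$ configurations on $[1,m]^d$, and output a rational number within $\frac1{2n}$ of $m^{-d}\log Z_m$. This takes $e^{O(n^d)}$ steps.
\end{proof}

\begin{proof}[Proof of (C)]
By Lemma~\ref{entropy}, $h(X_n)\to h(X)$. An action with entropy less than $h(X)$ thus has entropy less than $h(X_n)$ for some $n$. Since $X_n\subseteq X$, it is enough to check that each $X_n$ satisfies the hypotheses of Theorem~\ref{RSthm}.

For $x\in X_n$ and $S\subseteq\zz^d$, let $S^x$ be the union of $S$, the bad clusters of $x$ which meet $S$, and all neighbors of those clusters. Every site of $S^x$ is within distance $n^d$ of $S$. A site of $S^x$ carrying a bad letter lies in one of those clusters, so $x$ has only good letters on $\ib S^x$.

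Let $x,y\in X_n$ and $\dist(S,T)\ge2n^d+2$. Then $S^x$ and $T^y$ are disjoint and nonadjacent, so Lemma~\ref{fill} gives a point of $X$ which equals $x$ on $S^x$, equals $y$ on $T^y$, and has good letters elsewhere. Each of its bad clusters is a bad cluster of $x$ or of $y$, so it lies in $X_n$. This proves the uniform filling property.

Similarly, if $S$ is finite and $m$ is large, the translates of $S^x$ by $m\zz^d$ are disjoint and nonadjacent. Put a copy of $x|_{S^x}$ on each of them. Lemma~\ref{fill} then gives a periodic point of $X_n$ which agrees with $x$ on $S$. So periodic points are dense.
\end{proof}

\begin{proof}[Proof of (D)]
Proposition~\ref{swap} with $\nu=\mu$ shows that $\mu$ is mixing, and hence ergodic. For the sets in Theorem~\ref{QWBthm} we have $\dist(S_n,T_n)\ge\eta n$, so for large $n$ it also gives
\[
\tv\big(\mu|_{S_n\cup T_n},\ \mu|_{S_n}\times\mu|_{T_n}\big)\le(2n+1)^d\,2^{-\lfloor\eta n/2\rfloor}.
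\]
This tends to $0$, and Theorem~\ref{QWBthm} applies.
\end{proof}

\section{Comparison with existing arguments}\label{comparison}

The proof of (A) in \cite{P} has three stages. First, a replacement procedure encodes bad clusters by good letters, to show that bad letters are rare inside a good boundary. Second, the distributions induced by two good boundaries are coupled site by site, in the manner of \cite{vdBM}, and paths of disagreements and bad letters are estimated in two separate cases. Third, an entropy argument with another replacement procedure excludes infinite bad clusters. Property (B) needs a third replacement procedure, and (D) a further decomposition along contours. None of these steps appears above. Corollary~\ref{mme}(i) is an unconditional bound which treats all letters alike, so two independent samples and one union bound suffice.

Several things are taken from \cite{P}: greedy filling, the use of separated cubes to bound the entropy from below, the subshifts with bounded bad clusters, and the reductions of (C) and (D) to Theorems~\ref{RSthm} and~\ref{QWBthm}.

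The other ingredients also have precedents. The induction in Lemma~\ref{count} is Rosenfeld's \cite{Ro}; we have only added the set $W$. It is a counting form of the Lov\'asz Local Lemma, and the finite-volume analogue of Corollary~\ref{mme}(i) is familiar in that setting \cite{HSS}. Lemma~\ref{transfer} is a form of the principle that equilibrium states are tangent to the pressure \cite{Ru}. Exchanging two independent samples on a finite cluster is due to van den Berg \cite{vdB}, and was applied to SFTs in \cite{BS1}. Those papers use clusters of disagreements, which would be too large here, since two samples over a large alphabet disagree at most sites. Using only the edges which obstruct the exchange is the idea of Sheffield's cluster swapping \cite{Sh}. For finite constraint systems, decay of correlations under a condition of the same order as ours is proved in \cite{LWYZZ} by an expansion, which we do not use. What we add is the combination of these tools, and in particular the direct passage from counting with free boundary to all measures of maximal entropy.

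\section{The size of the constants}\label{critical}

We have not optimized the number $256$. The exponent of $d$ in Theorem~\ref{main}, however, cannot be improved, as one sees by combining two results which play no part in our proof.

Section 6 of \cite{P} considers the product of two copies of the hard-core shift in which the symbol $0$ is split into $N$ symbols. It is shown there that this SFT has several measures of maximal entropy when the even and odd Gibbs measures of the hard-core model with activity $1/N$ differ. The SFT is $2N^{-2}$-sparse, and its entropy is within $1/N$ of $\log|A|$. Hadas and Peled \cite[Theorem 1.1]{HP} prove that for $d\ge2$ the hard-core model on $\zz^d$ has multiple Gibbs measures at every activity above $C(\log d)/d$, where $C$ is an absolute constant. By monotonicity, the even and odd measures then differ. For large $d$ we may thus take $N$ of order $d/\log d$, and (A) fails for some $p$ of order $(\log d)^2/d^2$.

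As in \cite{P}, let $\alpha_d$ be the infimum of $\log|A|-h(X)$ over nearest neighbor $\zz^d$ SFTs with more than one measure of maximal entropy. Corollary~\ref{maincor} and the same examples give
\[
\frac1{512d^2}\le\alpha_d\le O\!\left(\frac{\log d}{d}\right).
\]
We do not know the true order of $\alpha_d$.

\end{document}
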